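\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the small order limit for\\ sublinear fractional Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angeles and Salda\~na proved that, if $s\to0^+$ and $(2-p)/s\to\mu\in(0,\infty)$, then the positive Dirichlet solutions of $(-\Delta)^su=u^{p-1}$ converge to the unique nonnegative least energy solution of $L_\Delta u=-\mu u\ln|u|$, where $L_\Delta$ is the logarithmic Laplacian. We give a short proof of this theorem, based on three test functions and on the inequality $\ln t\le t-1$. The idea is to take the limit in Picone's inequality rather than in the equation. One step then shows that the limit is positive, solves the logarithmic problem, and is the only nonnegative minimizer of the energy. The same test functions give the constant limiting profiles for $\lim p<2$ and for logistic nonlinearities.
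\end{abstract}

\section{Introduction}

Let $N\ge1$ and let $\Omega\subset\R^N$ be a bounded open set with Lipschitz boundary and diameter $D$. We are interested in the positive solutions of
\begin{align}\label{P}
(-\Delta)^su=u^{p-1}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\R^N\setminus\Omega,
\end{align}
where $p\in(1,2)$ and $s\in(0,1)$ is small. Small orders occur in models of population dispersal, and the limit $s\to0^+$ was studied in \cite{CW19,FJW22} for eigenfunctions, in \cite{HS22} for superlinear powers, and in \cite{AS23} for \eqref{P}.

The delicate regime is the one in which $2-p\sim\mu s$ for some $\mu>0$. Both sides of \eqref{P} are then close to $u$, and the profile is decided by the terms of order $s$. These lead to
\begin{align}\label{L}
L_\Delta u=-\mu\,u\ln|u|\quad\text{in }\Omega,\qquad u=0\quad\text{on }\R^N\setminus\Omega,
\end{align}
where $L_\Delta$ is the logarithmic Laplacian of Chen and Weth \cite{CW19}, whose symbol is $\ln(|\xi|^2)$. Its bilinear form $\cE_L$ and its energy space $\bH(\Omega)$ are recalled in Section~\ref{sec:not}. The energy of \eqref{L} is
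\begin{align*}
J_0(v):=\frac12\cE_L(v,v)+\frac\mu4\int_\Omega v^2\big(\ln(v^2)-1\big)\,dx,\qquad v\in\bH(\Omega).
\end{align*}
Our purpose is to give a simple proof of the following result. Its first part is the main theorem of Angeles and Salda\~na \cite[Theorem 1.1]{AS23}.

\begin{theorem}\label{thm:main}
Assume that $s_n\in(0,1)$ and $p_n\in(1,2)$ satisfy
\begin{align*}
s_n\to0\qquad\text{and}\qquad\mu_n:=\frac{2-p_n}{s_n}\to\mu\in(0,\infty),
\end{align*}
and that $u_n$ is a positive solution of \eqref{P} with $(s,p)=(s_n,p_n)$. Then \eqref{L} has exactly one nonnegative least energy solution $u_0\in\bH(\Omega)$, this solution is nontrivial and bounded, and
\begin{align*}
u_n\to u_0\quad\text{in }L^q(\R^N)\quad\text{for every }q\in[1,\infty).
\end{align*}
In addition, $0<u_0\le(D^2e^{-\rho_N})^{1/\mu}$ a.e.\ in $\Omega$, with $\rho_N$ as in \eqref{const}, and
\begin{align}\label{stab}
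J_0(v)\ge J_0(u_0)+\frac\mu4\int_\Omega(|v|-u_0)^2\,dx\qquad\text{for all }v\in\bH(\Omega).
\end{align}
\end{theorem}

The proof in \cite{AS23} has a separate argument for each property of $u_0$. A minimizer of $J_0$ is found by the direct method, and it is unique by convexity along paths. The uniform bound on $u_n$ comes from a regularity theorem and a Riesz potential estimate. After passing to the limit in the equation, the authors exclude a zero limit through energy bounds, which rest on the asymptotics of the first eigenvalue and eigenfunction \cite{CW19,FJW22}. To see that the limit has least energy, they combine an expansion of the fractional energies, the $C^1$ regularity of $J_0$ from \cite{HS22}, and the uniqueness theorem of \cite{BFMST18}, which ensures that $u_n$ is a minimizer.

The result has since been extended to weighted problems by Arora, Giacomoni, and Vaishnavi \cite{AGV25}, who build on the same variational analysis, and to the logarithmic $p$-Laplacian in \cite{AGHV25}. Uniqueness for \eqref{L} in the larger class of positive solutions, which is not part of Theorem~\ref{thm:main}, is studied in \cite{HLS25} by means of sharp boundary estimates and in \cite{AGV25} by means of a D\'iaz--Saa inequality. We do not know of an earlier proof of Theorem~\ref{thm:main} that departs from the scheme of \cite{AS23}.

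Our proof replaces that scheme by one observation. Testing \eqref{P} with $(u-M)_+$, with $u$, and with $\varphi^2/(u+\eps)$, one finds that every limit point $u_0$ is bounded and satisfies
\begin{align}
\cE_L(u_0,u_0)&\le-\mu\int_\Omega u_0^2\ln u_0\,dx,\label{A}\\
\cE_L(\varphi,\varphi)&\ge-\mu\int_\Omega\varphi^2\ln u_0\,dx\qquad\text{for all }\varphi\in C_c^\infty(\Omega).\label{B}
\end{align}
\emph{These two inequalities determine $u_0$.} By \eqref{B}, $u_0$ cannot vanish on a subset of $\Omega$ of positive measure, and the quadratic form of the linear operator $L_\Delta+\mu\ln u_0$ is nonnegative. By \eqref{A}, this form vanishes at $u_0$, so $u_0$ solves \eqref{L}. Finally, inserting \eqref{B} into $J_0$ gives \eqref{stab}, which contains both minimality and uniqueness.

Thus none of the steps of \cite{AS23} listed above is needed. We quote only the basic linear facts (F1) and (F2) of Section~\ref{sec:not}, which are also used in \cite{AS23}. The shorter argument even gives a little more: besides \eqref{stab}, it improves the bound $(4D^2e^{\frac12-\rho_N})^{1/\mu}$ of \cite[Theorem 1.2]{AS23}.

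The individual tools are known. Test functions of the form $\varphi^2/u$ go back to Picone. They were used for sublinear equations by Brezis and Oswald \cite{BO86}, and for nonlocal forms by Frank and Seiringer \cite{FS08}. Lemma~\ref{lem:hardy} is the Hardy--Lane--Emden inequality of Brasco, Franzina, and Ruffini \cite{BFR18}, in the fractional version of Franzina and Licheri \cite[Proposition 5.1]{FL22}; we include its standard proof. Differentiating a Hardy-type inequality at order zero is an idea of Beckner \cite{B95}. Our uniform bound is a simple case of the $\delta$-decomposition of Feulefack, Jarohs, and Weth \cite{FJW22}, with $\delta=D$. Compactness is obtained, as in \cite[Theorem 4.3]{AS23}, by comparing Fourier symbols. The last step towards \eqref{stab} is the classical estimate of the Hellinger distance by the relative entropy. Our contribution is the use of \eqref{A} and \eqref{B} to identify the limit.

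The method also gives, in a few lines, the convergence statements of \cite[Theorems 1.3 and 1.4]{AS23}, whose original proofs go through auxiliary nonlinear eigenvalue problems.

\begin{theorem}\label{thm:sub}
Assume that $s_n\in(0,1)$ and $p_n\in(1,2)$ satisfy $s_n\to0$ and $p_n\to p_0\in[1,2)$. If $u_n$ is a positive solution of \eqref{P} with $(s,p)=(s_n,p_n)$, then $u_n\to1$ in $L^q(\Omega)$ for every $q\in[1,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:log}
Fix $k>1$ and $p>1$. For small $s>0$, let $u_s\in\cH^s_0(\Omega)\cap L^{p+1}(\Omega)$ be a positive solution of $(-\Delta)^su_s=ku_s-u_s^p$ in $\Omega$. Then, as $s\to0^+$, $u_s\to(k-1)^{\frac1{p-1}}$ in $L^q(\Omega)$ for every $q\in[1,\infty)$.
\end{theorem}

Section~\ref{sec:not} sets up the framework and states the facts that we quote. The estimates for fixed $s$ are in Section~\ref{sec:aux}. Theorems~\ref{thm:main} and~\ref{thm:sub} are proved in Section~\ref{sec:power}, and Theorem~\ref{thm:log} in Section~\ref{sec:other}.

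\section{Notation}\label{sec:not}

Functions on $\Omega$ are extended by zero, $|\cdot|_q$ is the norm of $L^q$, and $v_\pm:=\max\{\pm v,0\}$. We use the conventions $\ln0=-\infty$ and $0\cdot\infty=0$. With $\psi:=\Gamma'/\Gamma$, set
\begin{align}\label{const}
c_{N,s}:=\frac{s\,4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)},\qquad c_N:=\frac{\Gamma(\frac N2)}{\pi^{N/2}},\qquad\rho_N:=2\ln2+\psi(\tfrac N2)+\psi(1).
\end{align}
On $\cH^s_0(\Omega):=\{u\in H^s(\R^N):u=0\text{ on }\R^N\setminus\Omega\}$ we consider
\begin{align*}
\cE_s(u,w):=\frac{c_{N,s}}2\iint_{\R^N\times\R^N}\frac{(u(x)-u(y))(w(x)-w(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad\|u\|_s^2:=\cE_s(u,u).
\end{align*}
A \emph{positive solution} of \eqref{P} is a function $u\in\cH^s_0(\Omega)$, positive a.e.\ in $\Omega$, such that $\cE_s(u,w)=\int_\Omega u^{p-1}w\,dx$ for all $w\in\cH^s_0(\Omega)$. For the logarithmic Laplacian, let
\begin{align*}
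\cE(u,w)&:=\frac{c_N}2\iint_{|x-y|\le1}\frac{(u(x)-u(y))(w(x)-w(y))}{|x-y|^N}\,dx\,dy,\qquad\|u\|^2:=\cE(u,u),\\
\cE_L(u,w)&:=\cE(u,w)-c_N\iint_{|x-y|>1}\frac{u(x)w(y)}{|x-y|^N}\,dx\,dy+\rho_N\int_\Omega uw\,dx,
\end{align*}
and $\bH(\Omega):=\{u\in L^2(\Omega):\|u\|<\infty\}$. Directly from the definition,
\begin{align}\label{pert}
|\cE_L(u,w)-\cE(u,w)|\le(c_N|\Omega|+|\rho_N|)\,|u|_2|w|_2\qquad\text{for }u,w\in\bH(\Omega).
\end{align}
We take the following standard facts for granted; see \cite[Theorems 1.1 and 3.1]{CW19}, \cite[Theorem 2.1]{CP18}, and the summary in \cite[Section 2]{FJW22}.
\begin{itemize}
\item[(F1)] $(\bH(\Omega),\cE)$ is a Hilbert space that embeds compactly into $L^2(\Omega)$. The space $C_c^\infty(\Omega)$ is dense in $\bH(\Omega)$ and in $\cH^s_0(\Omega)$.
\item[(F2)] If $\varphi\in C_c^\infty(\Omega)$ has unitary Fourier transform $\widehat\varphi$, then
\begin{align*}
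\|\varphi\|_s^2=\int_{\R^N}|\xi|^{2s}|\widehat\varphi|^2\,d\xi\qquad\text{and}\qquad\cE_L(\varphi,\varphi)=\int_{\R^N}\ln(|\xi|^2)|\widehat\varphi|^2\,d\xi.
\end{align*}
\end{itemize}

A \emph{solution} of \eqref{L} is a function $u\in\bH(\Omega)$ such that $\cE_L(u,w)=-\mu\int_\Omega uw\ln|u|\,dx$ for all $w\in\bH(\Omega)$. The integrand in $J_0$ is bounded below, so $J_0$ is well defined with values in $(-\infty,\infty]$; its finiteness plays no role here. As in \cite{AS23}, a \emph{least energy solution} is a solution that minimizes $J_0$ on $\bH(\Omega)$. Since we exhibit a nontrivial one, minimizing only among nontrivial solutions leads to the same notion.

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{An asymptotic estimate}

\begin{lemma}\label{lem:forms}
For $s\in(0,1)$ we have $\cH^s_0(\Omega)\subset\bH(\Omega)$ and
\begin{align}\label{comp}
\cE_L(u,u)\le\frac{\|u\|_s^2-|u|_2^2}{s}\qquad\text{for all }u\in\cH^s_0(\Omega).
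\end{align}
If $u\in C_c^\infty(\Omega)$, then the right-hand side tends to $\cE_L(u,u)$ as $s\to0^+$.
\end{lemma}

\begin{proof}
For $t>0$ we have $\ln t\le(t^s-1)/s\le t-1$, and the middle term tends to $\ln t$ as $s\to0^+$. Taking $t=|\xi|^2$, both claims follow for $u\in C_c^\infty(\Omega)$ from (F2) and dominated convergence. Since $|z|^{-N}\le|z|^{-N-2s}$ for $|z|\le1$, the space $\cH^s_0(\Omega)$ embeds continuously into $\bH(\Omega)$. Hence \eqref{comp} extends to $\cH^s_0(\Omega)$ by density.
\end{proof}

\subsection{A uniform bound}

The mass of the fractional kernel outside a ball of radius $D$ is
\begin{align*}
\kappa_s:=c_{N,s}\int_{|z|>D}\frac{dz}{|z|^{N+2s}}=\frac{4^s\,\Gamma(\frac N2+s)}{D^{2s}\,\Gamma(\frac N2)\,\Gamma(1-s)}.
\end{align*}
The last expression is smooth near $s=0$ and equals $1$ there. Its logarithmic derivative gives
\begin{align}\label{kappa}
\lim_{s\to0^+}\frac{\ln\kappa_s}{s}=\rho_N-2\ln D.
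\end{align}

\begin{lemma}\label{lem:bound}
Every positive solution $u$ of \eqref{P} satisfies $u\le\kappa_s^{-1/(2-p)}$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Let $M>0$ and $w:=(u-M)_+\in\cH^s_0(\Omega)$. Since $w$ is a nondecreasing function of $u$, the integrand of $\cE_s(u,w)$ is nonnegative. We keep only the pairs $(x,y)$ with exactly one point in $\Omega$. As $x\in\Omega$ and $|x-y|>D$ imply $y\notin\Omega$, we get
\begin{align}\label{trunc}
\cE_s(u,w)\ge c_{N,s}\int_\Omega u(x)w(x)\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+2s}}\,dx\ge\kappa_s\int_\Omega uw\,dx.
\end{align}
By the equation, $\int_\Omega(u^{p-2}-\kappa_s)uw\,dx\ge0$. For $M=\kappa_s^{-1/(2-p)}$ the integrand is negative wherever $w>0$, so $w=0$ a.e.
\end{proof}

\subsection{Upper and lower bounds for the quadratic forms}

\begin{lemma}\label{lem:hardy}
If $u$ is a positive solution of \eqref{P} and $\varphi\in C_c^\infty(\Omega)$, then $\int_\Omega u^{p-2}\varphi^2\,dx\le\|\varphi\|_s^2$.
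\end{lemma}

\begin{proof}
Let $\eps>0$ and $w:=\varphi^2/(u+\eps)$. Then $w\in\cH^s_0(\Omega)$, because
\begin{align*}
|w(x)-w(y)|\le2\eps^{-1}|\varphi|_\infty|\varphi(x)-\varphi(y)|+\eps^{-2}|\varphi|_\infty^2|u(x)-u(y)|.
\end{align*}
For $a,b>0$ and $\alpha,\beta\in\R$ one has Picone's inequality
\begin{align*}
(a-b)\Big(\frac{\alpha^2}a-\frac{\beta^2}b\Big)=(\alpha-\beta)^2-ab\Big(\frac\alpha a-\frac\beta b\Big)^2\le(\alpha-\beta)^2.
\end{align*}
With $a=u(x)+\eps$, $b=u(y)+\eps$, $\alpha=\varphi(x)$, and $\beta=\varphi(y)$, it yields
\begin{align}\label{picone}
\cE_s\Big(u,\frac{\varphi^2}{u+\eps}\Big)\le\|\varphi\|_s^2.
\end{align}
The left-hand side equals $\int_\Omega\frac{u^{p-1}}{u+\eps}\varphi^2\,dx$, and we conclude by monotone convergence as $\eps\to0^+$.
\end{proof}

We deduce the counterparts of \eqref{A} and \eqref{B} for $s>0$.

\begin{corollary}
If $u$ is a positive solution of \eqref{P} and $\varphi\in C_c^\infty(\Omega)$, then
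\begin{align}
\cE_L(u,u)&\le-\frac{2-p}s\int_\Omega u^p\ln u\,dx,\label{As}\\
\frac{\|\varphi\|_s^2-|\varphi|_2^2}s&\ge-\frac{2-p}s\int_\Omega\varphi^2\ln u\,dx.\label{Bs}
\end{align}
\end{corollary}

\begin{proof}
Testing \eqref{P} with $u$ gives $\|u\|_s^2=\int_\Omega u^p\,dx$. By \eqref{comp}, Lemma~\ref{lem:hardy}, and $\ln t\le t-1$,
\begin{align*}
s\,\cE_L(u,u)&\le\int_\Omega u^p(1-u^{2-p})\,dx\le-\int_\Omega u^p\ln(u^{2-p})\,dx,\\
\|\varphi\|_s^2-|\varphi|_2^2&\ge\int_\Omega\varphi^2(u^{p-2}-1)\,dx\ge\int_\Omega\varphi^2\ln(u^{p-2})\,dx.\qedhere
\end{align*}
\end{proof}

\section{The power nonlinearity}\label{sec:power}

\subsection{The asymptotically linear regime}

\subsubsection{The logarithmic problem}

The next statement contains all that we need about \eqref{L}. Note that, for bounded $u_0\ge0$, the right-hand side of \eqref{B} is well defined in $(-\infty,\infty]$.

\begin{proposition}\label{prop:char}
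Let $\mu>0$, and let $u_0\in\bH(\Omega)\cap L^\infty(\Omega)$ be a nonnegative function satisfying \eqref{A} and \eqref{B}. Then $u_0>0$ a.e.\ in $\Omega$, $u_0$ solves \eqref{L}, and \eqref{stab} holds. In particular, $u_0$ is the only nonnegative least energy solution of \eqref{L}.
\end{proposition}

\begin{proof}
If $u_0$ vanished on a subset of $\Omega$ of positive measure, then the right-hand side of \eqref{B} would be $+\infty$ for some $\varphi$. Hence $u_0>0$ a.e.\ in $\Omega$.

Given $v\in\bH(\Omega)$, use (F1) to choose $\varphi_j\in C_c^\infty(\Omega)$ converging to $v$ in $\bH(\Omega)$, in $L^2(\Omega)$, and a.e. Fatou's lemma, applied to $\varphi_j^2\ln(|u_0|_\infty/u_0)\ge0$, shows that $v^2\ln u_0\in L^1(\Omega)$ and that \eqref{B} holds with $v$ in place of $\varphi$. Therefore
\begin{align*}
Q(v,w):=\cE_L(v,w)+\mu\int_\Omega vw\ln u_0\,dx
\end{align*}
is a well-defined, symmetric, positive semidefinite bilinear form on $\bH(\Omega)$. By \eqref{A}, $Q(u_0,u_0)=0$. The Cauchy--Schwarz inequality for $Q$ then gives $Q(u_0,w)=0$ for all $w\in\bH(\Omega)$; that is, $u_0$ solves \eqref{L}.

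Finally, let $v\in\bH(\Omega)$. The inequality $\ln t\le t-1$ with $t=u_0/|v|$ gives $v^2\ln(|v|/u_0)\ge v^2-|v|u_0$, and this also holds where $v=0$. Thus
\begin{align*}
J_0(v)=\frac12Q(v,v)+\frac\mu4\int_\Omega\Big(2v^2\ln\frac{|v|}{u_0}-v^2\Big)dx\ge\frac\mu4\int_\Omega(v^2-2|v|u_0)\,dx.
\end{align*}
For $v=u_0$, the identity on the left reads $J_0(u_0)=-\frac\mu4|u_0|_2^2$. Subtracting, we obtain \eqref{stab}. So $u_0$ minimizes $J_0$, and every minimizer $v$ satisfies $|v|=u_0$.
\end{proof}

\subsubsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:bound} and \eqref{kappa},
\begin{align}\label{unif}
|u_n|_\infty\le\exp\Big(-\frac{\ln\kappa_{s_n}}{\mu_ns_n}\Big)\to(D^2e^{-\rho_N})^{1/\mu},
\end{align}
so $M:=\sup_n|u_n|_\infty$ is finite. The function $(t,p)\mapsto t^p\ln t$ is continuous, hence bounded, on $[0,M]\times[1,2]$. Thus \eqref{As} and \eqref{pert} show that $(u_n)$ is bounded in $\bH(\Omega)$. By (F1), every subsequence has a further subsequence along which
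\begin{align*}
u_n\rightharpoonup u_0\quad\text{in }\bH(\Omega),\qquad u_n\to u_0\quad\text{in }L^2(\Omega)\text{ and a.e.\ in }\Omega,
\end{align*}
for some $u_0\in\bH(\Omega)$. By \eqref{unif}, $0\le u_0\le(D^2e^{-\rho_N})^{1/\mu}$.

We let $n\to\infty$ along this subsequence. The norm $\|\cdot\|$ is weakly lower semicontinuous, and $\cE_L-\cE$ is continuous in $L^2(\Omega)$ by \eqref{pert}. Since $p_n\to2$, \eqref{As} and dominated convergence give
\begin{align}\label{chain}
\cE_L(u_0,u_0)\le\limsup_{n\to\infty}\cE_L(u_n,u_n)\le-\lim_{n\to\infty}\mu_n\int_\Omega u_n^{p_n}\ln u_n\,dx=-\mu\int_\Omega u_0^2\ln u_0\,dx.
\end{align}
This is \eqref{A}. For $\varphi\in C_c^\infty(\Omega)$, apply Fatou's lemma to $\mu_n\varphi^2\ln(M/u_n)\ge0$, and then use \eqref{Bs} and Lemma~\ref{lem:forms}, to get
\begin{align*}
-\mu\int_\Omega\varphi^2\ln u_0\,dx\le\liminf_{n\to\infty}\Big(-\mu_n\int_\Omega\varphi^2\ln u_n\,dx\Big)\le\lim_{n\to\infty}\frac{\|\varphi\|_{s_n}^2-|\varphi|_2^2}{s_n}=\cE_L(\varphi,\varphi).
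\end{align*}
This is \eqref{B}.

By Proposition~\ref{prop:char}, $u_0$ is positive a.e.\ in $\Omega$, satisfies \eqref{stab}, and is the only nonnegative least energy solution of \eqref{L}. In particular, it is the same for all subsequences, so the full sequence converges to $u_0$ in $L^2(\Omega)$. All these functions take values in $[0,M]$ and vanish outside the bounded set $\Omega$. Hence the convergence holds in $L^q(\R^N)$ for every $q\in[1,\infty)$.
\end{proof}

\begin{remark}
The two ends of \eqref{chain} are equal, because $u_0$ solves \eqref{L}. Together with \eqref{pert} and the weak convergence, this shows that $u_n\to u_0$ strongly in $\bH(\Omega)$.
\end{remark}

\begin{remark}
If $v$ is any least energy solution, then $|v|=u_0$ by \eqref{stab}, and so
\begin{align*}
0=J_0(v)-J_0(|v|)=-2\cE_L(v_+,v_-)=2c_N\int_\Omega\int_\Omega\frac{v_+(x)v_-(y)}{|x-y|^N}\,dx\,dy.
\end{align*}
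Hence $v=\pm u_0$ (compare \cite[Lemma 3.3]{CW19}). Since \eqref{P} always has a positive solution \cite[Section 6]{BFMST18}, Theorem~\ref{thm:main} applies to every $\mu>0$. We thus recover the existence, uniqueness, and boundedness assertions of \cite[Theorem 1.2]{AS23}. We do not revisit the further properties obtained there under an exterior sphere condition.
\end{remark}

\subsection{The asymptotically sublinear regime}

Here Lemmas~\ref{lem:bound} and~\ref{lem:hardy} squeeze $u_n^{p_n-2}$ from both sides.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $V_n:=u_n^{p_n-2}$ in $\Omega$. By Lemma~\ref{lem:bound}, $V_n\ge\kappa_{s_n}$. Since $\kappa_{s_n}\to1$, Lemmas~\ref{lem:hardy} and~\ref{lem:forms} give
\begin{align}\label{squeeze}
0\le\int_\Omega(V_n-\kappa_{s_n})\varphi^2\,dx\le\|\varphi\|_{s_n}^2-\kappa_{s_n}|\varphi|_2^2\to0\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
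\end{align}
So $V_n\to1$ in $L^1_{\rm loc}(\Omega)$, and hence in measure on $\Omega$. As $p_0<2$, the functions $u_n=V_n^{-1/(2-p_n)}$ are uniformly bounded and tend to $1$ in measure. They therefore tend to $1$ in $L^q(\Omega)$ for every $q\in[1,\infty)$.
\end{proof}

\section{Logistic-type problems}\label{sec:other}

The equation in Theorem~\ref{thm:log} is understood weakly, with test functions in $\cH^s_0(\Omega)\cap L^{p+1}(\Omega)$. The inequalities \eqref{trunc} and \eqref{picone} remain available, since their proofs apply to every nonnegative $u\in\cH^s_0(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $s_n\to0^+$, $u_n:=u_{s_n}$, and $V_n:=k-u_n^{p-1}$, so that $(-\Delta)^{s_n}u_n=V_nu_n$ in $\Omega$. For large $n$ we have $\kappa_{s_n}<k$, and we set $M:=(k-\kappa_{s_n})^{1/(p-1)}$. Testing with $w:=(u_n-M)_+$ and using \eqref{trunc}, we get $\int_\Omega(V_n-\kappa_{s_n})u_nw\,dx\ge0$. The integrand is negative wherever $w>0$. Hence $w=0$, that is, $V_n\ge\kappa_{s_n}>0$ a.e.\ in $\Omega$.

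Next, testing with $\varphi^2/(u_n+\eps)$ and using \eqref{picone} and monotone convergence, we get $\int_\Omega V_n\varphi^2\,dx\le\|\varphi\|_{s_n}^2$ for all $\varphi\in C_c^\infty(\Omega)$. So \eqref{squeeze} holds again, and $V_n\to1$ in measure. Since $u_n=(k-V_n)^{1/(p-1)}\le k^{1/(p-1)}$, the claim follows by bounded convergence.
\end{proof}

\end{document}
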